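\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hd}{\mathbb{H}^d}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\dist}{\operatorname{dist}}

\title{Spectral projectors on the hyperbolic space without interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Germain and L\'eger which determines the $L^{p'}-L^p$ norm of the spectral projectors on $\Hd$, uniformly in the frequency and in $p>2$. The only kernel estimate needed is a bound on the size of the spherical function, which follows from its differential equation. One bilinear inequality then covers the whole range $2<p\leq \frac{2(d+1)}{d-1}$, including the endpoint and the sharp blow-up as $p\to2$. The proof uses no interpolation theorem and no oscillatory integral estimate, and it is the same in every dimension.
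\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Restriction, extension, and spectral projectors}
Let $d\geq2$ and $\rho=\frac{d-1}{2}$. We view $\Hd$ as the set of $x\in\mathbb{R}^{d+1}$ with $[x,x]=1$ and $x^0>0$, where $[x,y]=x^0y^0-x^1y^1-\dots-x^dy^d$. Its Laplace--Beltrami operator is $\Delta$, and $D=\sqrt{-\Delta-\rho^2}$. The sphere $\Sd$ carries its rotation invariant probability measure $\sigma$. For $\lambda>0$ and $\omega\in\Sd$, the plane waves and the Helgason Fourier transform are
$$
h_{\lambda,\omega}(x)=[x,(1,\omega)]^{i\lambda-\rho},\qquad \widetilde f(\lambda,\omega)=\int_{\Hd}f(x)h_{\lambda,\omega}(x)\,dx .
$$
We write $\widetilde f(\lambda)$ for the function $\widetilde f(\lambda,\cdot)$ on $\Sd$. With $\mathbf c$ the Harish-Chandra function, the restriction operator, its adjoint the extension operator, and the spectral projector are
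$$
R_\lambda f=|\mathbf c(\lambda)|^{-1}\widetilde f(\lambda),\qquad
E_\lambda\varphi=|\mathbf c(\lambda)|^{-1}\int_{\Sd}\varphi(\omega)\overline{h_{\lambda,\omega}}\,d\sigma(\omega),\qquad
P_\lambda=E_\lambda R_\lambda .
$$
Up to a dimensional constant, $P_\lambda\,d\lambda$ is the spectral measure of $D$. Since $E_\lambda=R_\lambda^*$,
\begin{equation}\label{TT}
\|P_\lambda\|_{L^{p'}\to L^p}=\|R_\lambda\|_{L^{p'}\to L^2}^2=\|E_\lambda\|_{L^2\to L^p}^2 .
\end{equation}
Throughout, the constants implicit in $\lesssim$, $\gtrsim$ and $\sim$ depend on $d$ alone.

\subsection{Background}
On $\mathbb{R}^d$, the Stein--Tomas theorem \cite{To} bounds the analog of \eqref{TT} for $p\geq p_{ST}=\frac{2(d+1)}{d-1}$. Huang and Sogge \cite{HS} obtained this range on $\Hd$, and Chen and Hassell \cite{CH} reached every $p>2$. Germain and L\'eger \cite{GL} then found the optimal dependence of the constant on $p$. Related results have since been proved for hyperbolic surfaces \cite{AGL}, Damek--Ricci spaces \cite{BD}, and compact locally symmetric spaces of higher rank \cite{HHH}.

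The proofs on $\Hd$ that we know of reach $p_{ST}$ by complex interpolation, and so need kernel bounds for a whole family of operators. In \cite{CH,BD}, which follow the scheme of \cite{GHS}, these come from estimates on high order $\lambda$-derivatives of the kernel of $P_\lambda$. In \cite{GL}, the multiplier is decomposed dyadically and the kernel of each piece is computed by inverting the Abel transform. This leads to separate arguments in odd and even dimensions, with singular oscillatory integrals in the even case.

On $\mathbb{R}^d$, Bak and Seeger \cite{BS} found another route to the endpoint. They first prove a restricted estimate by Bourgain's summation argument \cite{Bo}. They insert it into Plancherel's formula to get off-diagonal bounds, and conclude by real interpolation. Their second step uses translations in frequency, which are not available on $\Hd$.

\subsection{Obtained results: a short proof of the projector bounds}
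We prove the following statement, which is Theorem 1.1 of \cite{GL}. The resolvent estimates of that paper are not considered here.

\begin{theorem}[Germain--L\'eger]\label{main}
For $\lambda\geq1$ and $2<p\leq\infty$,
\begin{equation}\label{dual}
\|P_\lambda\|_{L^{p'}\to L^p}\sim
\begin{cases}
\lambda^{d-1-\frac{2d}{p}} & \text{if } p\geq p_{ST},\\[2pt]
\left[(p-2)^{-1}+1\right]\lambda^{(d-1)\left(\frac12-\frac1p\right)} & \text{if } 2<p\leq p_{ST}.
\end{cases}
\end{equation}
Moreover, for $1\leq s<2<q\leq\infty$,
\begin{equation}\label{offdual}
\begin{split}
\|P_\lambda\|_{L^s\to L^q}\lesssim{}&\Big[\lambda^{\frac{d-1}{2}-\frac dq}+\big[(q-2)^{-1/2}+1\big]\lambda^{\frac{d-1}{2}\left(\frac12-\frac1q\right)}\Big]\\
&\times\Big[\lambda^{\frac ds-\frac{d+1}{2}}+\big[(2-s)^{-1/2}+1\big]\lambda^{\frac{d-1}{2}\left(\frac1s-\frac12\right)}\Big].
\end{split}
\end{equation}
\end{theorem}

The idea is to estimate the Fourier transform on all spheres at once, with a weight that suppresses the frequencies below $\lambda$. We cut the kernel sharply at a distance $T$. The far part is small pointwise. By Plancherel's theorem, the near part is controlled by the very quantity being estimated. This gives a self-improving inequality, Lemma~\ref{key}, which we apply to pairs of level sets of $f$. The oscillation of the kernel plays no role.

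Several ingredients are borrowed. Feeding a restriction estimate back through Plancherel's formula to obtain an off-diagonal gain is the idea of Bak and Seeger \cite{BS}, whose argument is the closest to ours. Cutting at a well chosen scale goes back to Bourgain \cite{Bo}, and summing over pairs of level sets to Keel and Tao \cite{KT}. The way we use Plancherel's formula for a radial kernel is that of Fefferman and Stein \cite{Fe}. Powers of $I-e^{t\Delta}$ are a standard device for removing low frequencies. The two examples behind the lower bounds are the classical radial and Knapp examples, brought to $\Hd$ in \cite{GL}. What we add is the weighted supremum \eqref{defB}, which replaces translations in frequency and merges the two passes of \cite{BS} into one inequality, and the observation that this inequality gives every $p\in(2,p_{ST}]$ with the sharp constant.

\section{Harmonic analysis on the hyperbolic space}

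\subsection{Fourier analysis}
In polar coordinates $x=(\cosh r,\sinh r\,\theta)$, with $r\geq0$ and $\theta\in\Sd$, the volume element is a constant multiple of $(\sinh r)^{2\rho}\,dr\,d\sigma(\theta)$. A function $k$ of $r$ alone is called radial, and acts by
$$
f*k(x)=\int_{\Hd}k(\dist(x,y))f(y)\,dy .
$$
The spherical function $\Phi_\mu=\int_{\Sd}h_{\mu,\omega}\,d\sigma(\omega)$ is smooth and radial, equals $1$ at $r=0$, and satisfies $\Delta\Phi_\mu=-(\mu^2+\rho^2)\Phi_\mu$.

We take four textbook facts for granted. See \cite[Chapter III, \S1]{He} for the first three, and \cite[Chapter 5]{Da} for the heat kernel.

\smallskip
\noindent\textit{Addition formula.} For $\mu>0$ and $x,y\in\Hd$,
$$
\Phi_\mu(\dist(x,y))=\int_{\Sd}h_{\mu,\omega}(y)\overline{h_{\mu,\omega}(x)}\,d\sigma(\omega).
$$
Exchanging $x$ and $y$ shows that $\Phi_\mu$ is real, and taking $x=y$ shows that $\omega\mapsto h_{\mu,\omega}(x)$ is a unit vector of $L^2(\Sd)$. Hence, for $f,g\in L^1(\Hd)$,
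\begin{equation}\label{addition}
\|\widetilde f(\mu)\|_{L^2(\Sd)}\leq\|f\|_{L^1},\qquad
\langle\widetilde f(\mu),\widetilde g(\mu)\rangle_{L^2(\Sd)}=\langle f*\Phi_\mu,g\rangle .
\end{equation}

\noindent\textit{Convolution.} If $f,k\in L^1$ and $k$ is radial, then $\widetilde k(\mu)$ is constant on $\Sd$, and $\widetilde{f*k}(\mu)=\widetilde k(\mu)\widetilde f(\mu)$.

\smallskip
\noindent\textit{Plancherel's theorem.} There is $C_d>0$ such that, for $f\in L^1\cap L^2$,
$$
\|f\|_{L^2}^2=C_d\int_0^\infty\|\widetilde f(\mu)\|_{L^2(\Sd)}^2|\mathbf c(\mu)|^{-2}\,d\mu,\qquad
\mathbf c(\mu)=\frac{2^{2\rho-1}\Gamma(\rho+\frac12)\,\Gamma(i\mu)}{\sqrt\pi\,\Gamma(\rho+i\mu)} .
$$
By Stirling's formula, $|\mathbf c(\lambda)|^{-1}\sim\lambda^\rho$ for $\lambda\geq1$.

\smallskip
\noindent\textit{Heat semigroup.} The operator $e^{t\Delta}$ is the convolution with a positive radial function of integral $1$, whose Fourier transform is $e^{-t(\mu^2+\rho^2)}$. In particular it is a contraction of $L^1$.

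\smallskip
The second and third facts give, for $F\in L^1$ and radial $k\in L^1\cap L^2$,
\begin{equation}\label{FS}
\|F*k\|_{L^2}^2=C_d\int_0^\infty|\widetilde k(\nu)|^2\,\|\widetilde F(\nu)\|_{L^2(\Sd)}^2|\mathbf c(\nu)|^{-2}\,d\nu
\leq\|k\|_{L^2}^2\,\sup_{\nu>0}\|\widetilde F(\nu)\|_{L^2(\Sd)}^2 .
\end{equation}

\subsection{The size of the spherical function}
The next bound is classical, and we include the usual energy argument.

\begin{proposition}\label{size}
For all $\mu,r>0$, we have $|\Phi_\mu(r)|\lesssim(1+\mu^{-1})(\mu\sinh r)^{-\rho}$.
\end{proposition}

\begin{proof}
The function $\Phi=\Phi_\mu$ solves
$$
\Phi''+2\rho\coth r\,\Phi'+(\mu^2+\rho^2)\Phi=0,\qquad \Phi(0)=1,\quad\Phi'(0)=0 .
$$
Thus $(\Phi')^2+(\mu^2+\rho^2)\Phi^2$ is nonincreasing, so that $|\Phi|\leq1$ and $|\Phi'|\leq\mu+\rho$. This proves the claim for $r\leq r_0$, where $\mu\sinh r_0=1$.

For $r\geq r_0$, set $u=(\mu\sinh r)^\rho\Phi$ and $W=u^2+\mu^{-2}(u')^2$. Then
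$$
u''+\mu^2u=Vu,\qquad V=\frac{\rho(\rho-1)}{\sinh^2r},
$$
and therefore $W'=2\mu^{-2}Vuu'\leq\mu^{-1}|V|\,W$. Since $\coth r_0=\sqrt{1+\mu^2}\leq1+\mu$,
$$
\int_{r_0}^\infty\frac{|V|}{\mu}\,dr=|\rho(\rho-1)|\,\frac{\coth r_0-1}{\mu}\lesssim1,\qquad
|u'(r_0)|\leq\rho\coth r_0+\mu+\rho\lesssim1+\mu .
$$
Gronwall's lemma gives $u(r)^2\leq W(r)\lesssim W(r_0)\lesssim(1+\mu^{-1})^2$.
\end{proof}

\section{Two examples}\label{examples}

Both examples come from one computation.

\begin{lemma}\label{coherent}
Let $\lambda\geq1$ and $2<p\leq\infty$. Suppose that $\Omega\subset\Sd$ and $U\subset\Hd$ have positive measure, and that $(1-e^{-2r})|\theta+\omega|^2\leq2/\lambda$ whenever $\omega\in\Omega$ and $(r,\theta)\in U$. Then
$$
\|E_\lambda\|_{L^2\to L^p}\gtrsim\lambda^\rho\,\sigma(\Omega)^{1/2}\,\|e^{-\rho r}\|_{L^p(U)} .
$$
\end{lemma}

\begin{proof}
In polar coordinates,
$$
[x,(1,\omega)]=\cosh r-\sinh r\;\theta\cdot\omega=e^r(1-\eta),\qquad \eta=\tfrac14(1-e^{-2r})|\theta+\omega|^2 .
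$$
For $x\in U$ and $\omega\in\Omega$ we have $0\leq\eta\leq\frac1{2\lambda}$, so $\lambda|\log(1-\eta)|\leq1$ and
$$
\operatorname{Re}\Big(e^{(\rho+i\lambda)r}\,\overline{h_{\lambda,\omega}(x)}\Big)=(1-\eta)^{-\rho}\cos\big(\lambda\log(1-\eta)\big)\geq\tfrac12 .
$$
Integrating over $\Omega$ gives $|E_\lambda\mathbf 1_\Omega|\gtrsim\lambda^\rho\sigma(\Omega)e^{-\rho r}$ on $U$. It remains to divide by $\|\mathbf 1_\Omega\|_{L^2}=\sigma(\Omega)^{1/2}$.
\end{proof}

\subsection{The radial example}
Take $\Omega=\Sd$ and $U=\{r\leq\frac1{4\lambda}\}$. The hypothesis of Lemma~\ref{coherent} holds because $1-e^{-2r}\leq2r$. The volume of $U$ is $\sim\lambda^{-d}$, so
\begin{equation}\label{radial}
\|E_\lambda\|_{L^2\to L^p}\gtrsim\lambda^{\rho-\frac dp},\qquad 2<p\leq\infty .
\end{equation}

\subsection{The Knapp example}
Take a cap $\Omega=\{|\omega-\omega_0|\leq(2\lambda)^{-1/2}\}$, so that $\sigma(\Omega)\sim\lambda^{-\rho}$, and the opposite cone $U=\{r\geq1,\ -\theta\in\Omega\}$. The hypothesis of Lemma~\ref{coherent} holds by the triangle inequality. For $2<p\leq p_{ST}$,
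$$
\int_Ue^{-\rho pr}\,dx\gtrsim\sigma(\Omega)\int_1^\infty e^{-\rho(p-2)r}\,dr\gtrsim\frac{\lambda^{-\rho}}{p-2},
$$
and therefore
\begin{equation}\label{knapp}
\|E_\lambda\|_{L^2\to L^p}\gtrsim(p-2)^{-\frac1p}\,\lambda^{\rho\left(\frac12-\frac1p\right)},\qquad 2<p\leq p_{ST}.
\end{equation}

\section{Boundedness of spectral projectors: proof of Theorem \ref{main}}

\subsection{Duality line}
The frequency $\lambda\geq1$ is fixed from now on.

\medskip
\noindent\underline{Step 1: removing low frequencies.} Let
$$
b(\mu)=\lambda^\rho\big(1-e^{-\mu^2/\lambda^2}\big)^d,\qquad\text{so that}\qquad
b(D)=\lambda^\rho\big(I-e^{\rho^2/\lambda^2}e^{\Delta/\lambda^2}\big)^d .
$$
This multiplier has the two properties
\begin{equation}\label{filter}
\|b(D)f\|_{L^1}\lesssim\lambda^\rho\|f\|_{L^1},\qquad b(\mu)|\Phi_\mu(r)|\lesssim(\sinh r)^{-\rho}\quad\text{for all }\mu,r>0 .
\end{equation}
The first holds because the heat semigroup contracts $L^1$ and $\lambda\geq1$. For the second, note that $b(\mu)\leq\lambda^\rho\min(1,\mu/\lambda)^{\rho+1}$ since $2d\geq\rho+1$, whereas Proposition~\ref{size} gives $|\Phi_\mu(r)|\lesssim\max(1,\lambda/\mu)^{\rho+1}(\lambda\sinh r)^{-\rho}$.

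For $f,g\in L^1\cap L^2$, define
\begin{equation}\label{defB}
B(f,g)=\sup_{\mu>0}\ b(\mu)^2\,\big|\langle\widetilde f(\mu),\widetilde g(\mu)\rangle_{L^2(\Sd)}\big| .
\end{equation}
This quantity is symmetric, subadditive in each argument, and finite by \eqref{addition}. Since $b(\lambda)\sim\lambda^\rho\sim|\mathbf c(\lambda)|^{-1}$,
\begin{equation}\label{RB}
\|R_\lambda f\|_{L^2(\Sd)}^2\lesssim B(f,f).
\end{equation}

\medskip
\noindent\underline{Step 2: cutting the kernel.}

\begin{lemma}\label{key}
For all $f,g\in L^1\cap L^2$ and $T>0$,
$$
B(f,g)\lesssim T^{1/2}\,B(f,f)^{1/2}\,\|g\|_{L^2}+\Big(\frac{\lambda}{\sinh T}\Big)^{\rho}\|f\|_{L^1}\|g\|_{L^1}.
$$
\end{lemma}

\begin{proof}
Let $F=b(D)f$. Then $\widetilde F(\nu)=b(\nu)\widetilde f(\nu)$, so $\sup_\nu\|\widetilde F(\nu)\|_{L^2(\Sd)}^2=B(f,f)$. Fix $\mu>0$ and write $b(\mu)\Phi_\mu=k_0+k_1$, where $k_0=b(\mu)\Phi_\mu\mathbf 1_{r\leq T}$. By \eqref{addition},
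$$
b(\mu)^2\langle\widetilde f(\mu),\widetilde g(\mu)\rangle_{L^2(\Sd)}=\langle F*k_0,g\rangle+\langle F*k_1,g\rangle .
$$
By \eqref{filter}, $\|k_0\|_{L^2}^2\lesssim\int_0^T(\sinh r)^{-2\rho}(\sinh r)^{2\rho}\,dr=T$. So \eqref{FS} gives
$$
|\langle F*k_0,g\rangle|\lesssim T^{1/2}B(f,f)^{1/2}\|g\|_{L^2}.
$$
By \eqref{filter} again,
$$
|\langle F*k_1,g\rangle|\leq\|k_1\|_{L^\infty}\|F\|_{L^1}\|g\|_{L^1}\lesssim(\sinh T)^{-\rho}\lambda^\rho\|f\|_{L^1}\|g\|_{L^1}.
$$
Both bounds are uniform in $\mu$.
\end{proof}

\medskip
\noindent\underline{Step 3: the range $2<p\leq p_{ST}$.} Set
$$
\alpha=\frac{\rho(p-2)}{2},\qquad M=\frac1\alpha\,\lambda^{\rho\left(1-\frac2p\right)} .
$$
The condition $2<p\leq p_{ST}$ means exactly that $0<\alpha\leq1$. For such $\alpha$,
\begin{equation}\label{sinh}
T\leq\frac{(\sinh T)^\alpha}{\alpha}\qquad\text{for all }T>0,
\end{equation}
because the derivative of the right side is $(\sinh T)^{\alpha-1}\cosh T\geq(\cosh T)^\alpha\geq1$.

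Let $f$ be an integrable simple function with $\|f\|_{L^{p'}}=1$. We claim that $B(f,f)\lesssim M$. Write $f$ as the finite sum of the functions
$$
f_j=f\,\mathbf 1_{\{2^j\leq|f|^{2-p'}<2^{j+1}\}},\qquad j\in\mathbb{Z},
$$
and let $m_j=\int|f_j|^{p'}$, so that $\sum_jm_j=1$. As $\frac{p'-1}{2-p'}=\frac1{p-2}$,
$$
\|f_j\|_{L^2}^2\leq2^{j+1}m_j,\qquad\|f_j\|_{L^1}\leq2^{-\frac j{p-2}}\,m_j .
$$
Given $j$ and $l$, choose $T$ such that $\sinh T=\lambda^{\frac2p}\,2^{-\frac{j+l}{2\alpha}}$. Then, using \eqref{sinh},
$$
T\leq M\,2^{-\frac{j+l}2},\qquad\Big(\frac\lambda{\sinh T}\Big)^\rho=\alpha M\,2^{\frac{j+l}{p-2}},
$$
and Lemma~\ref{key} becomes
\begin{equation}\label{pair}
B(f_j,f_l)\lesssim2^{-\frac{j-l}4}(Mm_l)^{1/2}B(f_j,f_j)^{1/2}+Mm_jm_l .
\end{equation}

We use \eqref{pair} twice. For $l=j$, it says that the finite number $X=B(f_j,f_j)^{1/2}$ satisfies $X^2\lesssim(Mm_j)^{1/2}X+Mm_j$. Hence $B(f_j,f_j)\lesssim Mm_j$. Inserting this into \eqref{pair} and using the symmetry of $B$,
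$$
B(f,f)\leq2\sum_{j\geq l}B(f_j,f_l)\lesssim M\sum_{j\geq l}\Big(2^{-\frac{j-l}4}(m_j+m_l)+m_jm_l\Big)\lesssim M ,
$$
as claimed. By \eqref{RB}, density and \eqref{TT},
\begin{equation}\label{sub}
\|P_\lambda\|_{L^{p'}\to L^p}\lesssim(p-2)^{-1}\lambda^{(d-1)\left(\frac12-\frac1p\right)},\qquad2<p\leq p_{ST}.
\end{equation}

\medskip
\noindent\underline{Step 4: the range $p\geq p_{ST}$.} Let $\|\varphi\|_{L^2(\Sd)}=1$. Since $\omega\mapsto h_{\lambda,\omega}(x)$ is a unit vector, the Cauchy--Schwarz inequality gives $\|E_\lambda\varphi\|_{L^\infty}\lesssim\lambda^\rho$. By \eqref{sub} and \eqref{TT},
$$
\|E_\lambda\varphi\|_{L^{p_{ST}}}\lesssim\lambda^{\rho\left(\frac12-\frac1{p_{ST}}\right)}=\lambda^{\rho-\frac d{p_{ST}}}.
$$
Therefore, for $p_{ST}\leq p\leq\infty$,
$$
\|E_\lambda\varphi\|_{L^p}\leq\|E_\lambda\varphi\|_{L^{p_{ST}}}^{p_{ST}/p}\,\|E_\lambda\varphi\|_{L^\infty}^{1-p_{ST}/p}\lesssim\lambda^{\rho-\frac dp}.
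$$
In view of \eqref{TT}, the upper bounds in \eqref{dual} are proved.

\begin{remark}
The difference between $\Hd$ and $\mathbb{R}^d$ is visible in \eqref{sinh}. With $T$ in place of $\sinh T$, this inequality holds for all $T>0$ only if $\alpha=1$, that is $p=p_{ST}$. The exponential growth of $\sinh$ makes every smaller $\alpha>0$ admissible, at the price of the factor $\alpha^{-1}\sim(p-2)^{-1}$.
\end{remark}

\subsection{Optimality on the duality line}
Square \eqref{radial} and \eqref{knapp} and use \eqref{TT}. The first gives the lower bound in \eqref{dual} for $p\geq p_{ST}$. The second gives it for $2<p\leq p_{ST}$. Indeed $p_{ST}\leq6$, and $(p-2)^{1-2/p}\sim1$ on $(2,6]$, so that on this interval
$$
(p-2)^{-2/p}\sim(p-2)^{-1}\sim(p-2)^{-1}+1 .
$$

\subsection{Off-duality line}
By \eqref{dual} and \eqref{TT}, for every $2<q\leq\infty$,
$$
\|E_\lambda\|_{L^2\to L^q}\lesssim\lambda^{\rho-\frac dq}+\big[(q-2)^{-1/2}+1\big]\lambda^{\rho\left(\frac12-\frac1q\right)} .
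$$
The factorization $P_\lambda=E_\lambda E_\lambda^*$ gives $\|P_\lambda\|_{L^s\to L^q}\leq\|E_\lambda\|_{L^2\to L^q}\|E_\lambda\|_{L^2\to L^{s'}}$. Since
$$
\rho-\frac d{s'}=\frac ds-\frac{d+1}2,\qquad\frac12-\frac1{s'}=\frac1s-\frac12,\qquad s'-2\geq2-s,
$$
this is \eqref{offdual}. The proof of Theorem~\ref{main} is complete. \qed

\end{document}
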